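\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\medskip}

\begin{document}
\title{Negative association and rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any point $x$ in the independent set polytope of a matroid of
rank $r$ can be rounded to a conditionally negatively associated random
independent set with marginals $x/O(\log^5r)$. Whether any loss is needed
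has been open since a gap was found in an argument of Peres, Singh and
Vishnoi. We do not decide this, but the best general bound previously
available seems to have been the trivial one, of order $r$. Our result
extends to intersections of matroids, and for matchings the loss is a
constant. We also prove that the supports of negatively associated measures
on sets of a fixed size are exactly the families of bases of matroids.
\end{abstract}

\section{Introduction}

The subject of this paper is the existence of negatively associated random
sets that obey given constraints and have given marginals. The standard
sources of negative association rely on algebraic structure that a general
matroid does not have. We give a construction that needs no such structure,
at the price of a polylogarithmic factor in the marginals. This section
states the results and describes earlier work and the main ideas.

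\mn{\em Negative association.}

Let $E$ be a finite set and $X$ a random subset of $E$, identified with its
indicator vector. Following \cite{JP}, $X$ is {\em negatively associated}
(NA) if $\Cov(F,G)\le0$ for all increasing functions $F,G$ of $X$ that depend
on disjoint sets of coordinates. It is {\em negatively correlated} (NC) if
$\Cov(X_e,X_f)\le0$ for $e\ne f$. It is CNA (respectively CNC) if it remains
NA (respectively NC) after conditioning on the values of any set of
coordinates. See \cite{Pem} for background and \cite{DR,QS,DLLSV} for uses
of these properties. For example, CNA implies negative regression, and hence
Gaussian concentration for Lipschitz functions \cite{GV}.

\mn{\em Rounding in matroids.}

For a matroid $M$ on $E$ with rank function $\rk$, let
$$P(M)=\{x\in[0,1]^E: x(A)\le\rk(A)\ \ \forall A\subseteq E\},$$
where $x(A)=\sum_{e\in A}x_e$. This is the convex hull of the independent
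sets. A {\em rounding of $x$ with loss $\Lambda$} is a random independent
set $X$ with $\Pr(e\in X)=x_e/\Lambda$ for all $e$.

\begin{question}\label{Q}
How small a loss suffices for an NA rounding of every $x\in P(M)$?
\end{question}

No loss is needed for uniform matroids \cite{Srin,DJR}, for graphic matroids
\cite{FM}, or more generally for matroids whose bases support a strongly
Rayleigh measure \cite{BBL}. For general matroids the natural candidates,
product measures conditioned on being a basis, need not even be NC \cite{SW}.
Swap rounding \cite{CVZ} is lossless for every matroid, but its known
guarantee concerns only the events that a given set is entirely present or
entirely absent.

Peres, Singh and Vishnoi \cite{PSV} announced a lossless NA rounding for all
matroids. A gap in their proof was reported by Qiu and Singla \cite{QS} (see
also \cite[Section 1]{DLLSV}), and to our knowledge the statement has been
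neither proved nor refuted. In rank $r$ one gets loss $r$ by choosing at most
one element, and we know of no earlier general bound of smaller order. Our
main result replaces $r$ by a power of $\log r$.

\begin{thm}\label{Tmain}
There is an absolute constant $C$ for which the following holds. Let
$M_1,\ldots,M_k$ be matroids on $E$, at least one of rank at most $r$, where
$r\ge2$, and let $x\in\bigcap P(M_i)$. Then there is a CNA random set $X$,
independent in every $M_i$, with
$$\Pr(e\in X)=\frac{x_e}{Ck^2\log^5(kr)}\qquad\forall e\in E.$$
\end{thm}

For $k=1$ this answers Question \ref{Q} up to a polylogarithmic factor. It
falls short of the statement in \cite{PSV}: we do not know whether loss $1$,
or even a constant loss, is always possible. Nor do we address efficient
sampling.

\mn{\em Matchings.}

For $k\ge2$ some loss is unavoidable. A lossless rounding of the
all-$\frac12$ fractional matching of a $4$-cycle is a random perfect
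matching, in which opposite edges are positively correlated. The usual
roundings of fractional matchings accordingly control correlations only
within restricted sets of edges, such as those at one vertex
\cite{GKPS,Harris}. We show that a constant loss is enough for full negative
association.

\begin{thm}\label{Tgraph}
Let $G$ be a graph with vertex set $E$ and let $x\in[0,\infty)^E$. Suppose
each closed neighborhood in $G$ has $x$-weight at most $\Delta$, where
$\Delta>0$. Then there is a CNA random independent set of $G$ with marginals
$x/(5600\Delta)$.
\end{thm}

Complete graphs show that the order $1/\Delta$ is best possible. Applied to
line graphs, the theorem rounds any fractional matching of a graph to a CNA
matching with constant loss. For hypergraphs with edges of size at most $k$
the loss is $O(k)$.

\mn{\em Supports.}

Call a measure {\em homogeneous} if it is concentrated on sets of one size.
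Wagner \cite{Wagner} showed that a homogeneous measure that is NC under all
external fields is supported on the bases of a matroid. The next result gives
the same conclusion from NA alone, together with a converse. It shows that
supports present no obstruction to lossless rounding in matroids.

\begin{thm}\label{Tsupp}
For a nonempty family $\mathcal B$ of $r$-subsets of $E$, the following are
equivalent.

{\rm(a)} $\mathcal B$ is the support of an NA measure.

{\rm(b)} $\mathcal B$ is the support of a CNA measure.

{\rm(c)} $\mathcal B$ is the family of bases of a matroid.
\end{thm}

\noindent{\em The method.}

Say $X$ has the {\em Feder--Mihail property} (FM) if for each increasing $F$
there is an $e$ with $\Cov(F,X_e)\ge0$. All our proofs of negative
association use the following form of an argument from \cite{FM}; see
\cite[Theorem 13(a)]{KN} or \cite[Theorem 1.3]{Pem}.

\begin{thm}\label{TFM}
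If $X$ is CNC, and every measure obtained from its law by conditioning on a
proper subset of the coordinates is FM, then $X$ is CNA.
\end{thm}

Our measures are sparse Gibbs measures, for which FM is not hard. The
difficulty is CNC. Two elements $e,f$ that both repel a third element $w$
attract each other through $w$. We offset this by a direct repulsion between
$e$ and $f$. The new repulsion creates further attraction, so it has to
dominate its own convolution square. Section \ref{Scrit} turns this into a
criterion, from which Theorem \ref{Tgraph} follows quickly.

In a matroid, which pairs repel depends on what else is present. Here we take
the weight of a set to be a negative power of the partition function of an
auxiliary {\em attractive} system. The identity that produces the unwanted
attraction (Lemma \ref{Lflow}) then also produces the repulsion that offsets
it. The required estimates are in Section \ref{Ssmooth}, and Theorems
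\ref{Tmain} and \ref{Tsupp} are proved in Sections \ref{Smain} and
\ref{Ssupp}. Throughout, $C$ denotes an absolute constant that may change
from line to line.

\section{Gibbs measures}\label{SGibbs}

We work with multisets $S\in\N^E$, whose members we call points. Subsets of
$E$ are the multisets without repetitions. Write $S+w$ for $S$ with one more
copy of $w$, and put
$$\partial_wF(S)=F(S+w)-F(S),\qquad y^T=\prod y_w^{T_w},\qquad T!=\prod T_w!.$$
Let $\Pi_y$ be the random multiset whose coordinates are independent Poisson
variables with means $y_w$. A {\em kernel} is a function $u(e,f|S)$ of
$e,f\in E$ (possibly equal) and $S\in\N^E$. We often omit $S$, or omit $e,f$.

Let $h:\N^E\to[0,\infty)$ have down-closed support, and suppose the ratios
$p_w(S)=h(S+w)/h(S)$ are bounded. For $y\in[0,\infty)^E$ and $h(S)>0$ define
$$Z_y(S)=\sum_T\frac{y^T}{T!}h(S+T),\qquad
\mu_{y,S}(T)=\frac{y^Th(S+T)}{T!\,Z_y(S)}.$$
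The {\em intensities} of $\mu_{y,S}$ are $\lambda_w(T)=y_wp_w(S+T)$. For
$T\sim\mu_{y,S}$ they satisfy
\begin{equation}\label{mecke}
\E[T_wF(T)]=\E[\lambda_w(T)F(T+w)].
\end{equation}
Parts (a) and (b) of the next lemma are standard (see e.g.\ \cite{Chen,KL}).
Lipschitz constants refer to the $\ell_1$ metric.

\begin{lemma}\label{Ldob}
Let $T\sim\mu_{y,S}$.

\noindent{\rm(a)} If $\lambda_w\le z_w$ for all $w$, then $T$ is
stochastically dominated by $\Pi_z$.

\noindent Suppose now that, whenever $U+v$ is in the support,
\begin{equation}\label{dob}
\sum_w|\lambda_w(U+v)-\lambda_w(U)|\le1/2.
\end{equation}
{\rm(b)} For Lipschitz $u$, $\Var u\le2\sum_w\E[\lambda_w(\partial_wu)^2]$.

\noindent{\rm(c)} If the support is finite and $F$ is increasing, then
$\Cov(F,|T|)\ge0$.
\end{lemma}

\noindent{\em Proof.}
Consider the chain in which $w$ is born at rate $\lambda_w$ and each point
dies at rate $1$. Let $\mathcal L$ be its generator and $P_s$ its semigroup.
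By (\ref{mecke}) it is reversible for $\mu_{y,S}$, with Dirichlet form
$\mathcal E(u,v)=\sum_w\E[\lambda_w\partial_wu\,\partial_wv]$. Coupling it
with the chain having birth rates $z_w$ gives (a).

Couple two copies so that births and deaths coincide whenever possible. Each
discrepancy disappears at rate $1$. By (\ref{dob}), new ones appear at a
total rate of at most half the number present. So $P_s$ multiplies Lipschitz
constants by at most $e^{-s/2}$, and $\Var P_su=O(e^{-s})$. The spectral
measure of $u-\E u$ for $-\mathcal L$ therefore vanishes on $[0,1/2)$, which
gives (b).

For (c), let $\Lambda=\sum\lambda_w$. This function is $\frac12$-Lipschitz,
so $g=\int_0^\infty(P_s\Lambda-\E\Lambda)ds$ is $1$-Lipschitz and $v=|T|+g$
is increasing. Since $\mathcal L|T|=\Lambda-|T|$ and
$-\mathcal Lg=\Lambda-\E\Lambda$, we have $-\mathcal Lv=|T|-\E\Lambda$. Hence
$\Cov(F,|T|)=\mathcal E(F,v)\ge0$. \qed

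For the rest of this section suppose $h>0$, and fix $y$. If the points of
$T\sim\mu_{y,S}$ are sorted independently into classes with probabilities
$\theta_i$, the classes $T^i$ have joint law proportional to
\begin{equation}\label{split}
h\Big(S+\sum_iT^i\Big)\prod_i\frac{(\theta_iy)^{T^i}}{T^i!}.
\end{equation}
The {\em process from $(\tau,S)$} is obtained by choosing
$T\sim\mu_{\tau y,S}$, giving its points independent uniform times in
$[0,\tau]$, and letting $Y_s$ be $S$ together with the points having time at
most $s$. By (\ref{split}), given $Y_s$ the continuation is the process from
$(\tau-s,Y_s)$. With $Z=Z_{\tau y}$, define
$$\pi_{\tau,e}(S)=\frac{Z(S+e)}{Z(S)}=\E\,p_e(Y_\tau),\qquad
a_\tau(e,f|S)=\frac{Z(S+e+f)}{Z(S)}-\pi_{\tau,e}(S)\pi_{\tau,f}(S).$$
For families of kernels $u_\tau,v_\tau$ put
$$B_\tau[u,v](e,f|S)=\sum_w\frac{y_w\,u_\tau(e,w|S)\,v_\tau(w,f|S)}{\pi_{\tau,w}(S)}.$$
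The following identity is a Poisson analogue of the Polchinski equation for
Hessians (compare \cite{BBD}).

\begin{lemma}\label{Lflow}
For the process from $(\tau,S)$ and $0\le\sigma\le\tau$,
$$a_\tau(S)=\E\,a_{\tau-\sigma}(Y_\sigma)+\int_0^\sigma\E\,B_{\tau-s}[a,a](Y_s)\,ds.$$
\end{lemma}

\noindent{\em Proof.}
Use superscripts for points added to $S$, and let
$g_\tau(e,f)=Za_\tau(e,f)=Z^{ef}-Z^eZ^f/Z$. Since
$\frac{d}{d\tau}Z=\sum y_wZ^w$,
\begin{align*}
\frac{d}{d\tau}g_\tau(e,f)-\sum_wy_wg^w_\tau(e,f)
&=\sum_wy_w\Big[\frac{Z^{ew}Z^{fw}}{Z^w}-\frac{Z^{ew}Z^f+Z^eZ^{fw}}{Z}
+\frac{Z^eZ^fZ^w}{Z^2}\Big]\\
&=\sum_w\frac{y_w\,g_\tau(e,w)g_\tau(w,f)}{Z^w}=Z\,B_\tau[a,a](e,f).
\end{align*}
By (\ref{split}),
$\E\,a_{\tau-s}(Y_s)=Z_{\tau y}(S)^{-1}\sum_T\frac{(sy)^T}{T!}g_{\tau-s}(S+T)$.
By the preceding display, the derivative of this in $s$ is
$-\E\,B_{\tau-s}[a,a](Y_s)$. \qed

\section{A criterion for negative association}\label{Scrit}

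For positive $h$, measure the repulsion between $e$ and $f$ by
$$D(e,f|S)=1-\frac{h(S+e+f)h(S)}{h(S+e)h(S+f)}.$$
Thus $p_e(S+f)=p_e(S)(1-D(e,f|S))$. Fix $\gamma=1/50$.

\begin{prop}\label{Pcrit}
Let $\I$ be a nonempty down-closed family of subsets of $E$, let
$y\in(0,\infty)^E$, and let $h>0$ satisfy $p_w\le1$ for all $w$. Suppose
there are a symmetric kernel $J$ and numbers $d>0$ and $0\le\xi\le1/4$ with
$d\le D\le J\le1$ and $\xi y(E)\le d/8$, such that for all $e,f,S$:

{\rm(i)} $\sum_wy_wJ(e,w)\le\gamma$;

{\rm(ii)} $\sum_wy_w\big(\partial_w\sqrt{J(e,f)}\big)^2\le\gamma J(e,f)$;

{\rm(iii)} $\sum_wy_wJ(e,w)J(w,f)\le\gamma D(e,f)$;

{\rm(iv)} $p_e(S)\le\xi$ if $S\in\I$ and $S+e\notin\I$;

{\rm(v)} $\E\,p_e(\Pi_y)\ge1/2$.

\noindent Then there is a CNA random member of $\I$ with marginals $y/4$.
\end{prop}

\noindent{\em Proof.}
Since $D\ge0$, each $p_e$ is decreasing. Fix $z$ with $0\le z\le y$, and use
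the notation of Section \ref{SGibbs} with $z$ in place of $y$ and
$\tau\in[0,1]$. Put
$$q_\tau=-a_\tau,\qquad K_\tau(e,f|S)=\E\big[(p_ep_fD(e,f))(Y_\tau)\big],$$
and note that $q_0=p_ep_fD=K_0$.

\mn\underline{Step 1}: $B_\tau[K,K]\le4\gamma K_\tau$.

The intensities of $\mu_{\tau z,S}$ are at most $y_w$, and they satisfy
(\ref{dob}) by (i). Let $F=p_ep_wJ(e,w)$ and $G=p_wp_fJ(w,f)$. Adding a point
$v$ multiplies $\sqrt{p_ep_w}$ by some $\phi\in[0,1]$ with
$(1-\phi)^2\le1-\phi^2\le D(e,v)+D(w,v)$. So (i) and (ii) give
$$\sum_vy_v(\partial_v\sqrt F)^2\le
2p_ep_w\big(\gamma J(e,w)+2\gamma J(e,w)\big)=6\gamma F.$$
Evaluate all functions at $Y_\tau$. Lemma \ref{Ldob}(b) gives
$\Var\sqrt F\le12\gamma\E F\le\E F/4$, and likewise for $G$. Therefore
$$\E\sqrt{FG}\ge\E\sqrt F\,\E\sqrt G-\big(\Var\sqrt F\,\Var\sqrt G\big)^{1/2}
\ge\big(\tfrac34-\tfrac14\big)\sqrt{\E F\,\E G}.$$
By Cauchy--Schwarz, $(\E\sqrt{FG})^2\le\pi_{\tau,w}\E[FG/p_w]$. Since
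$D\le J$ and $p_w\le1$, we get
$$\frac{K_\tau(e,w)K_\tau(w,f)}{\pi_{\tau,w}}\le\frac{\E F\,\E G}{\pi_{\tau,w}}
\le4\,\E[p_ep_fJ(e,w)J(w,f)].$$
Multiply by $z_w$, sum over $w$, and use (iii).

\mn\underline{Step 2}: For all $e,f,S$,
\begin{equation}\label{soft}
Z_z(S+e)Z_z(S+f)\ge(1+d/2)\,Z_z(S+e+f)Z_z(S).
\end{equation}

Let $\omega_\tau=\sup_{e,f,S}|q_\tau-K_\tau|/K_\tau$. This is bounded on
$[0,1]$. Indeed $|q_\tau|\le p_e(S)p_f(S)$, while
$K_\tau\ge de^{-y(E)}p_e(S)p_f(S)$ because $\Pr(Y_\tau=S)\ge e^{-y(E)}$.
Lemma \ref{Lflow} gives
$$q_\tau(S)=K_\tau(S)-\int_0^\tau\E\,B_{\tau-s}[q,q](Y_s)\,ds.$$
By Step 1, $|B_s[q,q]|\le4\gamma(1+\omega_s)^2K_s$. Also
$\E\,K_{\tau-s}(Y_s)=K_\tau(S)$. Thus
$$\omega_\tau\le\psi(\tau):=4\gamma\int_0^\tau(1+\omega_s)^2ds.$$
Then $\psi'\le4\gamma(1+\psi)^2$ almost everywhere, whence
$\omega_1\le4\gamma/(1-4\gamma)<1/2$. It follows that
$$q_1\ge K_1/2\ge\frac d2\,\E[(p_ep_f)(Y_1)]\ge\frac d2\,\frac{Z_z(S+e+f)}{Z_z(S)},$$
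which is (\ref{soft}).

\mn\underline{Step 3}: Imposing the constraint.

Define $Z^*$ and $\mu^*$ from the function $h{\bf1}_\I$. Let $S\in\I$ and
$T\sim\mu_{z,S}$. If $S+T\notin\I$, take a minimal $T'\le T$ with
$S+T'\notin\I$, and a point $w$ of $T'$. By (iv),
$p_w(S+T-w)\le p_w(S+T'-w)\le\xi$. By (\ref{mecke}), the expected number of
points $w$ of $T$ with $p_w(S+T-w)\le\xi$ is at most $\xi y(E)$. Hence
$$(1-d/8)Z_z(S)\le Z^*_z(S)\le Z_z(S)\qquad(S\in\I).$$
Since $(1-d/8)^2(1+d/2)\ge1$, (\ref{soft}) gives
\begin{equation}\label{hard}
Z^*_z(S+e)Z^*_z(S+f)\ge Z^*_z(S+e+f)Z^*_z(S).
\end{equation}
(If $S+e+f\notin\I$, the right side is zero.)

Consider the measures $\mu^*_{z,S}$ with $0\le z\le y$ and $S\in\I$. They are
measures on sets. The class is closed under conditioning: conditioning on
$e\in T$ adds $e$ to $S$, and conditioning on $e\notin T$ replaces $z_e$ by
$0$. Negative correlation of $e$ and $f$ under $\mu^*_{z,S}$ follows from
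(\ref{hard}) with $z_e,z_f$ replaced by $0$.

The intensities of $\mu^*_{z,S}$ are $z_wp_w(S+T){\bf1}_\I(S+T+w)$. By (i)
and (iv), the sum in (\ref{dob}) is at most $\gamma+\xi y(E)<1/2$. So Lemma
\ref{Ldob}(c) gives $\sum_e\Cov(F,T_e)\ge0$ for increasing $F$, and every
measure in the class is FM. By Theorem \ref{TFM}, all of them are CNA.

\mn\underline{Step 4}: Marginals.

For $X\sim\mu^*_{z,\emptyset}$, (\ref{mecke}) gives $\Pr(e\in X)=z_em_e(z)$,
where $m_e(z)=\E[p_e(X){\bf1}_\I(X+e)]$. By (iv), Lemma \ref{Ldob}(a) and
(v),
$$1\ge m_e(z)\ge\E\,p_e(\Pi_y)-\xi\ge1/4.$$
So the continuous map $z\mapsto(y_e/(4m_e(z)))_e$ sends the box
$\prod[0,y_e]$ into itself. At a fixed point, which exists by Brouwer's
theorem, the marginals are $y/4$. \qed

\mn{\em Proof of Theorem \ref{Tgraph}.}
We may assume $x>0$. Put $u=x/(2\Delta)$ and $d=\min\{1/2,1/(2u(E))\}$. Let
$A(e,f)$ be $1$ if $e,f$ are equal or adjacent, and $d$ otherwise. Multiply
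matrices by the rule $(A*A')(e,f)=\sum_wu_wA(e,w)A'(w,f)$. Since
$\sum_wu_wA(e,w)\le1$, all entries and $u$-weighted row sums of the powers
$A^{*n}$ are at most $1$. Let
$$H=\sum_{n\ge1}n^{-2}A^{*n}.$$
Its entries and weighted row sums are at most $2$. Moreover $H*H\le14H$,
since $\sum_{i+j=n}(ij)^{-2}\le14n^{-2}$.

Take $\xi=\min\{1/4,d/(8u(E))\}$, $J=\min\{H,1-\xi\}$ and $y=u/700$. Let
$h(S)$ be the product of $1-J(e,f)$ over all unordered pairs of points of
$S$. Then $D=J\ge d$, and this kernel does not depend on $S$, so (ii) is
trivial. Condition (i) is clear. For (iii), use
$J*J\le\min\{2,14H\}\le14J$. With $\I$ the family of independent sets of $G$,
(iv) holds because $J(e,f)=1-\xi$ when $e,f$ are equal or adjacent. Finally,
$\E\,p_e(\Pi_y)=\exp(-\sum_wy_wJ(e,w))\ge e^{-\gamma}$. Now apply Proposition
\ref{Pcrit}. \qed

\section{An attractive system}\label{Ssmooth}

In this section $x\in(0,\infty)^E$ and $\rho>0$, and $N:\N^E\to\mathbb R$
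satisfies
\begin{equation}\label{Ncond}
0\le\partial_eN\le1,\qquad\partial_e\partial_fN\ge0,\qquad
\sum_wx_w\,\partial_e\partial_wN\le\rho.
\end{equation}
We use the notation of Section \ref{SGibbs} with $h=2^N$ and $y=x$, so
$1\le\pi_{\tau,w}\le2$. We consider only $\tau\le t:=1/(64\rho)$. Fix
$\eps\in(0,1]$ and let $L=\log(1+1/\eps)$.

\begin{prop}\label{Psmooth}
The kernel $a=a_t$ satisfies $0\le a\le6$, $\sum_wx_wa(e,w)\le6\rho$ and
\begin{equation}\label{conv}
\sum_wx_wa(e,w)a(w,f)\le C\rho L^3\big(a(e,f)+\eps\big).
\end{equation}
Moreover, there is a symmetric kernel $\hat a$ with
$\frac78(a+\eps)\le\hat a\le a+\eps$ and
\begin{equation}\label{grad}
\sum_wx_w\big(\partial_w\sqrt{\hat a}\big)^2\le C\rho L^4\,\hat a.
\end{equation}
\end{prop}

The main point is that $a_{t-s}(Y_s)$ is unlikely to be much smaller than
$a_t(S)$ when $s$ is small. We prove this term by term in a series for $a$.
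Define symmetric, nonnegative kernels by
\begin{equation}\label{series}
a^{1}_\tau(S)=\E\,a_0(Y_\tau),\qquad
a^{n}_\tau(S)=\sum_{i+j=n}\int_0^\tau\E\,B_{\tau-s}[a^i,a^j](Y_s)\,ds\quad(n\ge2),
\end{equation}
where the superscripts are indices and $i,j\ge1$. Let $m_1=4$ and
$m_n=\rho t\sum_{i+j=n}m_im_j$. The bound $4^{n-1}$ on the $(n-1)$st Catalan
number gives $m_n\le4^{2-n}$. We have
$$0\le a_0(e,f)=2^{\partial_eN+\partial_fN}\big(2^{\partial_e\partial_fN}-1\big)
\le4\,\partial_e\partial_fN,$$
so by induction
\begin{equation}\label{mn}
a^n_\tau\le m_n,\qquad\sum_wx_wa^n_\tau(e,w)\le\rho m_n.
\end{equation}
Both $a_\tau$ and $\sum_na^n_\tau$ are bounded solutions of the equation in
Lemma \ref{Lflow} with $\sigma=\tau$, and they agree at $\tau=0$. By
Gronwall's inequality they are equal. In particular, for all $\tau\le t$,
\begin{equation}\label{abounds}
0\le a_\tau\le6,\qquad\sum_wx_wa_\tau(e,w)\le6\rho.
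\end{equation}

For the next lemma, points come in two colors. The ground set is
$E\times\{1,2\}$, the function $h$ ignores colors, and
$\bar y=(\theta\tau x,(1-\theta)\tau x)$ for some $\theta\in[0,1]$. Part (a)
is a Poisson version of the level-one inequality \cite{Tal}.

\begin{lemma}\label{Llevel}
Let $\varphi$ be a function on colored multisets, and let
$T\sim\mu_{\bar y,S}$.

\noindent{\rm(a)} If $0<m\le\varphi\le M$, then $u(S)=\E\,\varphi(S+T)$
satisfies
$$\sum_w\bar y_w(\partial_w\sqrt u)^2\le16\,u\log(M/m).$$
{\rm(b)} Let $0\le\varphi\le M$ and $\Phi=\varphi(S+T)$. Mark each point of
$T$ independently with probability $\delta\le1/2$, and let $T'$ be the
multiset of marked points. Then
$$\E\,\big|\E[\Phi\,|\,T']-\E\Phi\big|\le\kappa\,(\E\Phi+\eps M),
\qquad\text{where }\kappa=32\sqrt{\delta L}.$$
\end{lemma}

\noindent{\em Proof.}
(a) Put $n_w=\E T_w\ge\bar y_w$ and $v_w=u(S+w)/u(S)$. Direct summation gives
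$\E[T_w\varphi(S+T)]=n_wv_wu(S)$.

Let $s$ be a vector with all $|s_w|\le1/8$. Tilting the law of $T$ by
$e^{s\cdot T}$ replaces $\bar y_w$ by $\bar y_we^{s_w}$. The tilted measure
has intensities at most $4\bar y_w$, and by (\ref{Ncond}) its sum in
(\ref{dob}) is at most $4t\rho<1/2$. By Lemma \ref{Ldob}(b), the variance of
$s\cdot T$ is at most $8\sum n_ws_w^2$ under the tilt by $\sigma s$, for
every $\sigma\in[0,1]$. Hence $\log\E\,e^{s\cdot(T-n)}\le4\sum n_ws_w^2$.
Jensen's inequality, for the measure with density $\varphi/u(S)\le M/m$, now
gives
$$\sum n_ws_w(v_w-1)\le\log(M/m)+4\sum n_ws_w^2.$$
Take $s_w=(v_w-1)/(8(v_w+1))$ and let $Q=\sum n_w(v_w-1)^2/(v_w+1)$. We get
$Q/8\le\log(M/m)+Q/16$. This suffices, since
$(\sqrt v-1)^2\le(v-1)^2/(v+1)$.

(b) By (\ref{split}), $U:=\E[\Phi|T']+\eps M$ equals $u(S+T')$, where $u$ is
as in (a) for the function $\varphi+\eps M$ and the vector $(1-\delta)\bar y$.
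Also by (\ref{split}), $T'$ has a Gibbs law with intensities
$\delta\bar y_w\pi_{(1-\delta)\tau,w}\le2\delta\bar y_w$. These satisfy
(\ref{dob}), by (\ref{abounds}) and the identity
$\partial_v\pi_w=a(v,w)/\pi_v$. So Lemma \ref{Ldob}(b) and part (a) give
$\Var\sqrt U\le128\,\delta L\,\E U$. If $U'$ is an independent copy of $U$,
then by Cauchy--Schwarz
$$\E|U-\E U|\le\E\big[|\sqrt U-\sqrt{U'}|(\sqrt U+\sqrt{U'})\big]
\le\big(2\Var\sqrt U\cdot4\E U\big)^{1/2}\le\kappa\,\E U.$$
\qed

Fix $\delta\le1/2$. For a family of kernels $u_\tau$, define its {\em drop}
by
$$\ell_\tau[u](S)=\E\big(u_\tau(S)-u_{(1-\delta)\tau}(Y_{\delta\tau})\big)_+,$$
where $Y$ is the process from $(\tau,S)$.

\begin{lemma}\label{Ldrop}
For $n\ge1$ and $\tau\le t$, we have
$\ell_\tau[a^n]\le c_n\kappa\,(a^n_\tau+\eps m_n)$, where $c_n=7n-6$.
\end{lemma}

\noindent{\em Proof.}
For $n=1$ this follows from Lemma \ref{Llevel}(b), since
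$a^1_{(1-\delta)\tau}(Y_{\delta\tau})=\E[a_0(Y_\tau)|Y_{\delta\tau}]$. For
the same reason,
\begin{equation}\label{pidrop}
\E\,|\pi_{(1-\delta)\tau,w}(Y_{\delta\tau})-\pi_{\tau,w}(S)|\le4\kappa.
\end{equation}

Let $n\ge2$, and fix $e,f,S$. For $i+j=n$ and $\theta\in(0,1)$, take
$T\sim\mu_{\tau x,S}$. Give each point color $1$ with probability $\theta$
and color $2$ otherwise, and independently mark it with probability $\delta$.
Let $T'$ be the marked points with their colors. Let $W$ be $S$ together with
the points of color $1$, and let $W'$ be $W$ together with the marked points
of color $2$. Put $\sigma=(1-\theta)\tau$ and
$$G=B_\sigma[a^i,a^j](e,f|W),\qquad G'=B_{(1-\delta)\sigma}[a^i,a^j](e,f|W').$$
With colors ignored, $S+T'$ has the law of $Y_{\delta\tau}$. By (\ref{split})
and a change of variable in (\ref{series}),
$$a^n_\tau(S)=\sum_{i+j=n}\tau\int_0^1\E G\,d\theta,\qquad
a^n_{(1-\delta)\tau}(S+T')=(1-\delta)\sum_{i+j=n}\tau\int_0^1\E[G'|T']\,d\theta.$$
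(Here $\E[G'|T']$ does not depend on the colors in $T'$.) Consequently
\begin{equation}\label{dropsum}
\ell_\tau[a^n]\le\delta a^n_\tau+\sum_{i+j=n}\tau\int_0^1
\Big(\E\,\big|\E[G|T']-\E G\big|+\E(G-G')_+\Big)d\theta.
\end{equation}

Put $M=\rho m_im_j$. By (\ref{mn}), $0\le G\le M$. So Lemma \ref{Llevel}(b)
bounds the first term of the integrand by $\kappa(\E G+\eps M)$.

For the second term, condition on $W$. By (\ref{split}), $W'$ is then
distributed as the process from $(\sigma,W)$ at time $\delta\sigma$. For
$u,v,u',v'\ge0$ and $\pi,\pi'\ge1$ we have
$$\Big(\frac{uv}{\pi}-\frac{u'v'}{\pi'}\Big)_+\le
\frac{(u-u')_+v+u(v-v')_++uv|\pi'-\pi|}{\pi}.$$
Apply this to each summand in $G-G'$. The induction hypothesis, (\ref{mn})
and (\ref{pidrop}) give
$$\E[(G-G')_+|W]\le(c_i+c_j)\kappa(G+\eps M)+4\kappa G.$$
Finally, $\delta\le\kappa$ and $\sum_{i+j=n}\tau\rho m_im_j\le m_n$. So
(\ref{dropsum}) gives the lemma, since $c_i+c_j+6=c_n$. \qed

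\mn{\em Proof of Proposition \ref{Psmooth}.}
Let $n_0=\lceil\log_2(1/\eps)\rceil\le CL$. From $m_n\le4^{2-n}$ we get
$\sum nm_n\le8$ and $\sum_{n>n_0}nm_n\le16\eps$. So Lemma \ref{Ldrop} gives
$$\ell_t[a]\le\sum_n\ell_t[a^n]\le7\kappa(n_0a+24\eps)
\le C\sqrt{\delta L^3}\,(a+\eps).$$
Thus for some $\eta\le t/2$ with $1/\eta\le C\rho L^3$, the process from
$(t,S)$ satisfies
\begin{equation}\label{stable}
\E\big(a(S)-a_{t-s}(Y_s)\big)_+\le\tfrac18\big(a(S)+\eps\big)
\qquad(0\le s\le\eta).
\end{equation}

Let $\Sigma$ be the left side of (\ref{conv}). For nonnegative numbers,
$u'v'\ge uv-(u-u')_+v-u(v-v')_+$. With (\ref{stable}), (\ref{abounds}) and
$\pi\le2$, this gives
$$\E\,B_{t-s}[a,a](e,f|Y_s)\ge\tfrac12\big(\tfrac34\Sigma-\tfrac32\eps\rho\big)
\qquad(0\le s\le\eta).$$
By Lemma \ref{Lflow}, $a(e,f|S)$ is at least the integral of the left side
over $[0,\eta]$. Hence $\Sigma\le\frac{8}{3\eta}a(e,f)+2\eps\rho$, which
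proves (\ref{conv}).

Let $\hat a(S)=\E\,a_{t-\eta}(Y_\eta)+\eps$. The upper bound on $\hat a$
follows from Lemma \ref{Lflow}, and the lower bound from (\ref{stable}). Now
apply Lemma \ref{Llevel}(a) with $\bar y=(\eta x,(t-\eta)x)$. Give the points
of $S$ color $1$, and let $\varphi$ be $\eps$ plus the value of
$a_{t-\eta}(e,f|\cdot)$ at the part of color $1$. Keeping only the terms of
color $1$, we get
$$\eta\sum_wx_w(\partial_w\sqrt{\hat a})^2\le16\,\hat a\log(1+6/\eps),$$
which gives (\ref{grad}). \qed

\section{Proof of Theorem \ref{Tmain}}\label{Smain}

We may assume $x>0$. Note that $x(E)\le r$. Ranks and spans of multisets are
those of their underlying sets. We first arrange that no element is likely to
be spanned by a sparse sample. The following is a version of the chain
decomposition of Feldman, Svensson and Zenklusen \cite{FSZ}.

\begin{lemma}\label{Lchain}
Let $0<x\in P(M)$ and $0<b<1/2$. There is a matroid $M'$ on $E$, whose
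independent sets are independent in $M$, with
$\Pr(e\in\spn_{M'}\Pi_{bx})\le2b$ for all $e$.
\end{lemma}

\noindent{\em Proof.}
We use induction on $|E|$. Let $A$ be a maximal minimizer of
$$\phi(A)=\E\rk(A\cup\Pi_{bx})-(1-2b)\rk(A).$$
Since $\phi(\emptyset)\le b\rk(E)<2b\rk(E)=\phi(E)$, we have $A\ne E$. For
$e\notin A$ we have $\phi(A+e)>\phi(A)$. This forces $e\notin\spn A$, and
then $\Pr(e\notin\spn(A\cup\Pi_{bx}))>1-2b$. Take $M'$ to be the direct sum
of $M/A$ and the matroid obtained by induction from $M|A$. \qed

Set
$$\beta=k\log_2(16r^2),\qquad b=\frac1{8\beta},\qquad
\rho=\frac2b=16\beta,\qquad\eps=\frac1{\beta r}.$$
Then $L=\log(1+1/\eps)$ is at most $C\log(kr)$, and also at most $C\beta$.
Let $M_i'$ be given by Lemma \ref{Lchain}, with rank function $\rk_i$, and
let $\I$ be the family of sets independent in all the $M_i'$. Define
$$N(S)=\frac1k\sum_{i=1}^k\frac2b\int_0^{b/2}
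\E\big[\,|S+\Pi_{sx}|-\rk_i(S+\Pi_{sx})\big]\,ds.$$
Then $\partial_eN(S)$ is the average, over $i$ and $s$, of
$g_i(s)=\Pr(e\in\spn_{M_i'}(S+\Pi_{sx}))$. So it lies in $[0,1]$ and is
increasing in $S$. The formula
$\frac{d}{ds}\E F(\Pi_{sx})=\sum_wx_w\E\,\partial_wF(\Pi_{sx})$ gives
$$\sum_wx_w\,\partial_w\partial_eN(S)
=\frac1k\sum_i\frac2b\big(g_i(b/2)-g_i(0)\big)\le\rho.$$
Thus (\ref{Ncond}) holds. Let $t=b/128$, $a$ and $\hat a$ be as in Section
\ref{Ssmooth}. Write $R(S)=\sum_T\frac{(tx)^T}{T!}2^{N(S+T)}$ for the
partition function of that section, and $\pi_e=R(S+e)/R(S)$.

We apply Proposition \ref{Pcrit} with
$$h(S)=R(S)^{-\beta}\exp\Big(-\frac1r\binom{|S|}2\Big),\qquad
J=\min\{1,2\beta\hat a\},\qquad y=cx,$$
and with $d=1/(2r)$ and $\xi=1/(16r^2)$. Here $c\le1$ will be chosen below,
so $\xi y(E)\le d/8$. For this $h$ we have $p_e=\pi_e^{-\beta}e^{-|S|/r}\le1$
and $D=1-e^{-I}$, where
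$$I(e,f)=\beta\log\Big(1+\frac{a(e,f)}{\pi_e\pi_f}\Big)+\beta\eps.$$
The argument of the logarithm is $\pi_e(S+f)/\pi_e(S)\le2$, and
$1\le\pi_e\pi_f\le4$. So
$$\beta(a+\eps)/8\le I\le\beta(a+\eps),\qquad
\tfrac12\min\{1,I\}\le D\le\min\{1,I\}.$$
Since $I\ge\beta\eps=1/r$ and $2\hat a\ge a+\eps$, it follows that
$d\le D\le J$. We now check (i)--(v).

\mn(i) By Proposition \ref{Psmooth},
$\sum_wy_wJ(e,w)\le2c\beta(6\rho+\eps r)\le Cc\beta^2$.

\mn(ii) The ratio $J(S+w)/J(S)$ lies between $1$ and
$\hat a(S+w)/\hat a(S)$. So (\ref{grad}) gives
$$\sum_wy_w(\partial_w\sqrt J)^2\le Cc\rho L^4J\le Cc\beta^2L^3J.$$

\noindent(iii) By (\ref{conv}) and (\ref{abounds}),
$$\sum_wy_wJ(e,w)J(w,f)\le
4c\beta^2\big(C\rho L^3(a(e,f)+\eps)+12\rho\eps+\eps^2r\big)
\le Cc\beta^2L^3I(e,f).$$
As $J\le1$, the same sum is also at most $Cc\beta^2$ by the estimate in (i).
Hence it is at most $Cc\beta^2L^3D(e,f)$.

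\mn(iv) If $S\in\I$ and $S+e\notin\I$, then $S$ spans $e$ in some $M_i'$. So
$\partial_eN\ge1/k$ at every multiset containing $S$. Thus
$\pi_e(S)\ge2^{1/k}$ and $p_e(S)\le2^{-\beta/k}=\xi$.

\mn(v) The attractive system has intensities at most $2tx_w$. So Lemma
\ref{Ldob}(a) and the inequality $2^u\le1+u$ on $[0,1]$ give
$$\log\pi_e(S)\le\E\,\partial_eN(S+\Pi_{2tx}).$$
If $c\le b/4$, then $c+2t+b/2\le b$, and Lemma \ref{Lchain} gives
$\E\log\pi_e(\Pi_y)\le2b$. By Jensen's inequality,
$$\E\,p_e(\Pi_y)\ge\exp(-2\beta b-y(E)/r)\ge e^{-1/4-c}\ge1/2.$$

All five conditions therefore hold when $c\le1/(C\beta^2L^3)$. Since
$\beta^2L^3\le Ck^2\log^5(kr)$, the theorem follows. \qed

\section{Supports}\label{Ssupp}

We finish with the proof of Theorem \ref{Tsupp}. That (b) implies (a) is
trivial.

Suppose $X$ is NA with support $\mathcal B$. Let $B_1,B_2\in\mathcal B$ and
$e\in B_1\setminus B_2$, and put $U=B_1-e$ and $W=(B_1\cup B_2)-e$. The event
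$\{U\subseteq X\}$ is increasing, the event $\{X\subseteq W\}$ is decreasing,
and they depend on disjoint sets of coordinates. So
$$\Pr(U\subseteq X\subseteq W)\ge\Pr(U\subseteq X)\Pr(X\subseteq W)>0.$$
Thus $B_1-e+f\in\mathcal B$ for some $f\in B_2\setminus B_1$. This is the
basis exchange axiom, so (a) implies (c).

For the remaining implication, let $E=\{1,\ldots,n\}$. Give each basis $B$ a
probability proportional to $y^B$, where $y_i=z^{3^i}$ and $z$ is large.
Conditioning yields the corresponding measures on minors. These are
homogeneous, so they satisfy $\sum_e\Cov(F,X_e)=0$ and are FM. There are
finitely many minors. By Theorem \ref{TFM}, it is therefore enough to show
that, in any given matroid $M$, two given elements $e,f$ are negatively
correlated for large $z$.

Negative correlation says that $\Delta(y)\ge0$ for the following polynomial
$\Delta$. For disjoint $K,S\subseteq E-e-f$, the coefficient of $y^{2K+S}$
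counts the unordered pairs of bases with intersection $K$ and symmetric
difference $S+e+f$. A pair has sign $+$ if it separates $e$ from $f$, and
sign $-$ otherwise.

Suppose this coefficient is nonzero. The pairs correspond to partitions of
$S+e+f$ into two bases of $M_0=(M/K)|(S+e+f)$. Hence $|A|\le2\rk_{M_0}(A)$
for all $A$. Equality cannot hold for a set $A$ containing exactly one of
$e,f$. If it did, both parts of each partition would meet $A$ in bases of
$M_0|A$, and swapping these two intersections would be a sign-reversing
involution. Therefore
$$|T|/2\le\rk_{M_0}(T+e)-1\qquad(T\subseteq S),$$
and the same holds for $f$. Also $|S|/2=\rk(M_0)-1$. So $\frac12{\bf1}_S$
lies in the base polytopes of both $M_0/e\setminus f$ and $M_0/f\setminus e$.

By Edmonds' theorem \cite{Edm}, the intersection of two base polytopes is the
convex hull of the common bases. It follows that the exponent $2K+S$ is a
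convex combination of exponents $2Q$ for which $Q+e$ and $Q+f$ are both bases
of $M$. Each such monomial $y^{2Q}$ has coefficient $1$ in $\Delta$. Thus
every vertex of the Newton polytope of $\Delta$ has coefficient $1$.

The substitution $y_i=z^{3^i}$ sends distinct monomials of $\Delta$ to
distinct powers of $z$, and the highest power comes from a vertex. So either
$\Delta$ is identically zero or $\Delta(y)>0$ for large $z$. \qed

\begin{thebibliography}{99}
\small
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, Stochastic
dynamics and the Polchinski equation: an introduction, {\em Probab. Surv.}
{\bf 21} (2024).

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, Negative
dependence and the geometry of polynomials, {\em J. Amer. Math. Soc.}
{\bf 22} (2009), 521--567.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen, Dependent randomized
rounding via exchange properties of combinatorial structures, {\em Proc.
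FOCS}, 2010.

\bibitem{Chen} M.-F. Chen, {\em Eigenvalues, Inequalities, and Ergodic
Theory}, Springer, 2005.

\bibitem{DJR} D. Dubhashi, J. Jonasson and D. Ranjan, Positive influence and
negative dependence, {\em Combin. Probab. Comput.} {\bf 16} (2007), 29--41.

\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative
dependence, {\em Random Structures Algorithms} {\bf 13} (1998), 99--124.

\bibitem{DLLSV} S. Duppala, G. Z. Li, J. Luque, A. Srinivasan and R. Valieva,
Concentration of submodular functions and read-$k$ families under negative
dependence, arXiv:2309.05554.

\bibitem{Edm} J. Edmonds, Submodular functions, matroids, and certain
polyhedra, in {\em Combinatorial Structures and their Applications}, Gordon
and Breach, 1970, 69--87.

\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, {\em Proc. STOC},
1992, 26--38.

\bibitem{FSZ} M. Feldman, O. Svensson and R. Zenklusen, Online contention
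resolution schemes, {\em Proc. SODA}, 2016.

\bibitem{GKPS} R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan,
Dependent rounding and its applications to approximation algorithms,
{\em J. ACM} {\bf 53} (2006), 324--360.

\bibitem{GV} K. Garbe and J. Vondr\'ak, Concentration of Lipschitz functions
of negatively dependent variables, arXiv preprint, 2018.

\bibitem{Harris} D. G. Harris, A note on rounding fractional matchings with
constant-factor strong negative correlation, arXiv:2606.07820.

\bibitem{JP} K. Joag-Dev and F. Proschan, Negative association of random
variables, with applications, {\em Ann. Statist.} {\bf 11} (1983), 286--295.

\bibitem{KN} J. Kahn and M. Neiman, Negative correlation and log-concavity,
arXiv:0712.3507.

\bibitem{KL} Yu. Kondratiev and E. Lytvynov, Glauber dynamics of continuous
particle systems, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41}
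(2005), 685--702.

\bibitem{Pem} R. Pemantle, Towards a theory of negative dependence,
{\em J. Math. Phys.} {\bf 41} (2000), 1371--1390.

\bibitem{PSV} Y. Peres, M. Singh and N. K. Vishnoi, Random walks in polytopes
and negative dependence, {\em Proc. ITCS}, LIPIcs {\bf 67} (2017),
50:1--50:10.

\bibitem{QS} F. V. Qiu and S. Singla, Submodular dominance and applications,
arXiv:2207.04957.

\bibitem{SW} P. D. Seymour and D. J. A. Welsh, Combinatorial applications of
an inequality from statistical mechanics, {\em Math. Proc. Cambridge Philos.
Soc.} {\bf 77} (1975), 485--495.

\bibitem{Srin} A. Srinivasan, Distributions on level-sets with applications
to approximation algorithms, {\em Proc. FOCS}, 2001.

\bibitem{Tal} M. Talagrand, How much are increasing sets positively
correlated?, {\em Combinatorica} {\bf 16} (1996), 243--258.

\bibitem{Wagner} D. G. Wagner, Negatively correlated random variables and
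Mason's conjecture, arXiv:math/0602648.
\end{thebibliography}

\end{document}
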